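\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\med}{\operatorname{med}}
\numberwithin{equation}{section}

\begin{document}

\title[Kissing paths and the validity of the Tangent Method]{The Arctic curve for kissing paths with arbitrary weights and the range of validity of the Tangent Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twenty-vertex model, or Schr\"oder paths allowed to kiss, on large Aztec rectangles with boundary defects, for arbitrary positive vertex weights and an area weight $q=\qq^{1/n}$. For $\qq\neq1$, a deterministic limit shape and arctic curve are shown to exist in all cases. We then determine when the Tangent Method of Colomo and Sportiello is correct. It is valid for all boundary conditions if the kissing weight is below the threshold at which paths bind, and it fails for some boundary conditions as soon as this weight is above the threshold. For otherwise uniform weights the threshold is $(11+8\sqrt2)/7$. A modified method, using $k\to\infty$ probes and the geodesics of bound paths, is proved to work on both sides of the threshold. Neither integrability nor monotonicity is used.
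\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many planar lattice models with fixed boundary conditions split, in large size, into frozen and fluctuating regions. The interface, called the arctic curve, is a circle for domino tilings of the Aztec diamond \cite{JPS} and is well understood for dimer models in general \cite{CKP,KO}. For interacting models, most of the known curves come from the Tangent Method of Colomo and Sportiello \cite{CS}. One writes the configurations as families of non-crossing paths and pulls the outermost path away from the others. This probe is supposed to leave the arctic curve tangentially, along a geodesic of a free path. The curve is then the envelope of a family of geodesics read off from a boundary one-point function.

Di Francesco and Guitter \cite{DFG} applied the method to non-intersecting Schr\"oder paths on an Aztec rectangle with defects, weighted by their area. In conclusion they proposed to let the paths kiss, which leads to the twenty-vertex model. They expected this model to have a limit shape, and the Tangent Method to give its arctic curve. Such curves were later predicted for integrable weights \cite{DDFG}. As for the method itself, tangency was established in \cite{DGR} for one path avoiding a fixed obstacle. Debin and Ruelle \cite{DR} turned the remaining assumption into a factorization conjecture. They noted that no failure of the method was known, while allowing that pathological interactions might cause one. Complete proofs, based on monotonicity and exact formulas, exist for square ice \cite{Agg} and for the domain wall six-vertex model with $a,b\leq c$ \cite{LZ,MV}; an extension to further six-vertex weights is announced in \cite{MV}. The general uniqueness theorems for limit shapes \cite{She,LT} also require monotonicity.

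We examine both expectations of \cite{DFG} for \emph{arbitrary positive weights}. The outcome is governed by two functions of the direction: the free energy $f_1$ of a single path, and the free energy per path $f\geq f_1$ of a dilute gas of paths which may bind to each other. If each kissing receives an extra weight $\omega$, there is a threshold $\omega_c$ with $f=f_1$ below it and $f\neq f_1$ above it. With an area weight $q=\qq^{1/n}$, we prove the following.
\begin{itemize}
\item For $\qq\neq1$ there always is a deterministic limit shape (Theorem \ref{thm:shape}). The $k$-th outermost path converges to the boundary of its empty region, the arctic curve, as $n\to\infty$ and then $k\to\infty$.
\item This curve is given by a Tangent Method with $k\to\infty$ probes, in which the geodesics are those of $f$ (Theorem \ref{thm:many}). For $\qq=1$ see also Remark \ref{rem:qone}.
\item For $\omega<\omega_c$ the usual Tangent Method is correct, for all $\qq$ and all distributions of defects (Theorem \ref{thm:valid}).
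\item For every $\omega>\omega_c$ and every $\qq$ it fails: for suitable regularly spaced defects, its geodesics are not the tangents of any curve joining the ends of the outermost path (Theorem \ref{thm:fail}).
\end{itemize}
For the weights of \cite{DFG} with kissings allowed, $\omega_c$ is computed exactly (Theorem \ref{thm:explicit}).

The main difficulty is that the probes affect the logarithm of the partition function only at order $n$, whereas the bulk is controlled only up to $o(n^2)$. In particular $o(n)$ paths might wander through the frozen region. We therefore insert the probes \emph{through} such stray paths, and show by averaging over many positions that the collisions cost nothing at the relevant order.

Section \ref{sec:model} defines the model and Section \ref{sec:shape} treats the limit shape. Section \ref{sec:bundle} deals with finitely many paths and their geodesics. The method with many probes is established in Section \ref{sec:many}, and the one with a single probe is analyzed in Section \ref{sec:one}. Section \ref{sec:examples} gives explicit examples, and Section \ref{sec:conclusion} lists what is left open.

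\section{Weighted kissing paths on an Aztec rectangle with boundary defects}\label{sec:model}

\subsection{Definition of the model}
Consider the triangular lattice with vertices $(x,y)\in\mathbb Z^2$ and oriented edges $(0,1)$ (vertical), $(-1,0)$ (horizontal) and $(-1,1)$ (diagonal). In the coordinates
\[ t=y-x,\qquad z=x+y, \]
these steps are $(\Delta t,\Delta z)=(1,1),(1,-1),(2,0)$, so that an oriented path is the graph of a $1$-Lipschitz function $z=p(t)$. The words ``above'' and ``below'' refer to $z$. Points and gradients are written in the coordinates $(x,y)$ unless otherwise stated.

Fix integers $a_1>\dots>a_N\geq0$ and $b_1>\dots>b_N\geq0$. A \emph{configuration} is a family of edge-disjoint paths $p_1\geq\dots\geq p_N$, where $p_i$ goes from $(a_i,0)$ to $(0,b_i)$. We extend each path by a vertical half-line before its start and a horizontal half-line after its end. The unused sites of the two axes are the defects; the geometry of \cite{DFG} is the case $b_i=N-i$. We have $p_i\leq K_i$, where $K_i$ is the \emph{corner path}, which is vertical up to $(a_i,b_i)$ and horizontal afterwards.

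\subsection{Weights}
At each vertex, the sets $I$ and $O$ of occupied incoming and outgoing edges have the same size, which leaves $1+9+9+1=20$ environments. We give them arbitrary weights $w(I,O)>0$. A configuration has a probability proportional to
\[ W=q^{\sum_i\mathcal A(p_i)}\prod_{\rm vertices}w(I,O),\qquad \mathcal A(p)=\int(p(t)-|t|)_+\,dt . \]
Here $\mathcal A(p)$ is the number of triangles between $p$ and the axes, as in \cite{DFG}. We write $\cZ$ for the partition function, and $\cZ^{(k)}$ for that of the model with the paths $p_1,\dots,p_k$ deleted.

The total number of vertical and diagonal steps is fixed by the boundary conditions, and so is that of horizontal and diagonal steps. Without changing the measure we may thus give the weight $1$ to the empty vertex and to the two vertices crossed by one straight vertical or horizontal path. We call these three vertices \emph{neutral}. Since the paths are ordered, \emph{a path which goes straight through a vertex, vertically or horizontally, is alone at that vertex}.

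Let $\kappa_j$ be the number of vertices shared by $p_j$ and $p_{j+1}$. Then
\begin{equation}\label{eq:split}
e^{-C\kappa_j}\leq\frac{W(p_1,\dots,p_N)}{W(p_1,\dots,p_j)\,W(p_{j+1},\dots,p_N)}\leq e^{C\kappa_j},
\end{equation}
with $C$ depending only on $w$. To vary the interaction we use the weights
\begin{equation}\label{eq:omega}
w_\omega(I,O)=\omega^{|I|-1}\,w(I,O)\qquad(I\neq\emptyset,\ \omega>0),
\end{equation}
which multiply $W$ by $\omega^{\sum_j\kappa_j}$.

\subsection{Height function formulation}
A \emph{height function} is an integer function on the faces which drops by $0$ or $1$ from the lower to the upper side of each edge. The edge is occupied if the drop is $1$. Height functions are stable under the minimum $\wedge$ and the maximum $\vee$, hence under the median $\med$ of three functions. Counting the paths above each face identifies the configurations with the height functions $H\geq0$ that agree outside the first quadrant with $H_{\max}$, the height function of the corner paths.

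Call a Lipschitz function $g$ on $\mathbb R^2$ \emph{admissible} if $-\nabla g$ lies almost everywhere in the hexagon
\[ P=\{u=(u_1,u_2)\in[0,2]^2:\ |u_1-u_2|\leq1\}. \]
Its \emph{rounding} $[g]$ equals $\lfloor g(x,y)\rfloor$ on the lower triangle of the square $(x,y)+[0,1]^2$, and
\[ \max\big(\lfloor g(x,y)\rfloor-1,\ \lfloor g(x+1,y)\rfloor,\ \lfloor g(x,y+1)\rfloor\big) \]
on the upper one. The inequalities defining $P$ make $[g]$ a height function, at bounded distance from $g$.

\subsection{Scaling limit}
The boundary conditions depend on a parameter $n\to\infty$, and we set $q=\qq^{1/n}$, $c=\log\qq$. We assume that
\[ \frac1n\sum_i\delta_{a_i/n}\to\alpha,\quad \frac1n\sum_i\delta_{b_i/n}\to\beta,\quad \frac{a_1}n\to a:=\max\operatorname{supp}\alpha,\quad\frac{b_1}n\to b:=\max\operatorname{supp}\beta, \]
for some non-zero measures $\alpha,\beta$ of compact support. Deleting a fixed number of outer paths preserves these assumptions and the limits. A bar denotes rescaling: $\bar p=p(n\,\cdot)/n$, $\bar H=H(n\,\cdot)/n$. Then $\bar H_{\max}$ tends uniformly to
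\[ g_\partial(x,y)=\alpha([x,\infty))\wedge\beta([y,\infty)). \]
All limit points of $\bar H$ lie in the compact set $\cG$ of admissible functions equal to $g_\partial$ outside $\Pi=(0,a)\times(0,b)$. These satisfy $0\leq g\leq g_\partial$. For fixed $k$, all limit points of $\bar p_k$ lie in the compact set $\cC=\cC(a,b)$ of $1$-Lipschitz curves equal to $K(t)=(t+2a)\wedge(2b-t)$ outside $[-a,b]$.

Norms are uniform norms. Unless otherwise stated, the constants $C$ and the quantities $\vartheta(\delta)$, which tend to $0$ with $\delta$, depend neither on $n$ nor on $k$. Terms $o(n)$ are understood at fixed $k$.

\section{The limit shape}\label{sec:shape}

\subsection{Surface free energy}
A \emph{block} is a square of vertices, and a \emph{pattern} on it is an allowed state of the incident edges. Let $Z_L(u,\delta)$ be the total vertex weight of the patterns on an $L\times L$ block whose height stays within $\delta L$ of an affine function of gradient $-u$. The function
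\[ s(u)=\lim_{\delta\to0}\limsup_{L\to\infty}L^{-2}\log Z_L(u,\delta),\qquad u\in P, \]
is bounded and upper semicontinuous.

If $u\in\partial P$, the densities of two of the three kinds of edges are forced to $0$ or $1$ up to $O(\delta)$, and the third density is fixed by $u$ up to $O(\delta)$. A pattern is determined by its $O(\delta L^2)$ exceptional edges and its boundary. Away from the exceptional edges, the lines of the third kind are either full or empty, so only two environments occur. Therefore
\begin{equation}\label{eq:bdry}
\text{for $u\in\partial P$, each pattern counted in $Z_L(u,\delta)$ has weight } e^{L^2(s(u)+O(\delta)+o(1))}.
\end{equation}
In particular $s(r,0)=s(0,r)=0$ for $0\leq r\leq1$.

For a height function $G$ and a block $B$, a \emph{filling} is a pattern on $B$ which agrees with $G$ except possibly on the edges with both ends in $B$. Let $Y_B(G)$ be the total vertex weight of the fillings. The next lemma follows the covering strategy of \cite{CKP}.

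\begin{lemma}\label{lem:blocks}
Let $\Omega$ be a bounded open set with negligible boundary, let $g$ be admissible, and let $H_n$ be height functions with $\bar H_n\to g$. For every $\eta>0$ there is an $L$ with the following property. For large $n$ there are a height function $G$, equal to $H_n$ outside $n\Omega$ and with $\|G-H_n\|\leq\eta n$, and a partition of the vertices of $n\Omega$ into blocks of side at most $L$ lying in $n\Omega$, such that
\[ \sum_B\log Y_B(G)\geq n^2\Big(\int_\Omega s(-\nabla g)\,dx\,dy-\eta\Big). \]
\end{lemma}

\begin{proof}
Let $\ell$ be affine of gradient $-u$, with $\theta=\operatorname{dist}(u,\partial P)>0$. Take a pattern $H$ counted in $Z_L(u,\delta)$ on a block $B$, and add an integer so that $|H-\ell|\leq\delta L+1$. Let $d$ be the distance to the complement of the square $B$ shrunk by two units. Then $\med(H,[\ell-\theta d],[\ell+\theta d])$ is a filling of $[\ell]$, and it differs from $H$ only in a frame of $O(\delta L^2/\theta)$ edges. Taking $\delta$ small, we find an $L=L(u)$ such that
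\begin{equation}\label{eq:oneblock}
\log Y_B([\ell])\geq L^2(s(u)-\eta)\quad\text{for all such $\ell$ and all $L\times L$ blocks $B$.}
\end{equation}

At almost every point, $g$ is differentiable and $s(-\nabla g)$ has a Lebesgue point. By Vitali's theorem, all but an area $\eta$ of $\Omega$ is covered by finitely many disjoint closed squares $Q_i\subset\Omega$, of side $r_i$, with the following properties. There is an affine $\ell_i$ of gradient $-u_i$ with $|g-\ell_i|\leq\delta_ir_i$ on $Q_i$, where $\delta_i>0$ is any prescribed function of $u_i$ and $\eta$. Moreover the mean of $s(-\nabla g)$ on $Q_i$ is within $\eta$ of $s(u_i)$.

If $\theta_i=\operatorname{dist}(u_i,\partial P)>0$, define $G$ on $nQ_i$ as the median of $H_n$ and $[n\ell_i(\cdot/n)\pm\theta_id_i]$, where $d_i$ is the distance to the concentric square of side $(1-\eta)nr_i$. For small $\delta_i$, we have $G=H_n$ near the boundary of $nQ_i$. On the inner square $G=[n\ell_i(\cdot/n)]$, and we tile it by the blocks of \eqref{eq:oneblock}. Everywhere else keep $G=H_n$ and use blocks of one vertex, applying \eqref{eq:bdry} when $u_i\in\partial P$. This proves the bound with $C\eta$ in place of $\eta$, which suffices.
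\end{proof}

A function whose gradient alternates between $-u$ and $-u'$ on thin parallel strips is close to an affine function. Applying the lemma to such functions on the unit square shows that \emph{$s$ is concave}.

\subsection{Existence and uniqueness}
Set
\[ \cE(g)=\int_{x,y>0}\big(s(-\nabla g)+2cg\big)\,dx\,dy. \]
We have $\cE(g\vee g')+\cE(g\wedge g')=\cE(g)+\cE(g')$. Hence the set $\cM$ of maximizers of $\cE$ on $\cG$ is stable under $\vee$ and $\wedge$.

\begin{thm}\label{thm:shape}
For all positive weights, $\cM$ is non-empty and compact, and $n^{-2}\log\cZ\to\max_\cG\cE$. For each $\delta>0$ there is a $C$ such that, for large $n$, the function $\bar H$ is within $\delta$ of $\cM$ with probability at least $1-e^{-n^2/C}$. If $\qq\neq1$, then $\cM$ has a single element.
\end{thm}

\begin{proof}
We claim that, for $g\in\cG$,
\begin{equation}\label{eq:ldp}
n^{-2}\log\sum_{\|\bar H-g\|<\delta}W(H)\longrightarrow\cE(g)\qquad\text{as $n\to\infty$ and then $\delta\to0$,}
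\end{equation}
for both the upper and the lower limit in $n$. The area weight gives the term $2c\int g$. For the upper bound, use the squares $Q_i$ of the previous proof and the definition of $s$; the remaining edges contribute a factor $e^{C\eta n^2}$. For the lower bound, note that $H_n=([ng(\cdot/n)]+m_n)\wedge H_{\max}$ is a configuration for suitable integers $m_n=o(n)$, and apply Lemma \ref{lem:blocks} on $\Pi$. By \eqref{eq:ldp}, $\cE$ is upper semicontinuous. All the assertions but the last now follow from the compactness of $\cG$.

Let $c>0$, $g,g'\in\cM$ and $\varepsilon>0$. Consider the dilated function
\[ h=\frac{g'((1+\varepsilon)\,\cdot)}{1+\varepsilon}+C\varepsilon. \]
On $\Pi_\varepsilon=\Pi/(1+\varepsilon)$ it maximizes $\int s(-\nabla h)+2c(1+\varepsilon)h$ for its own boundary values. Since $g$ is Lipschitz and equals $g'$ on $\partial\Pi$, we can fix $C$ independently of $\varepsilon$ so that $h\geq g$ on $\partial\Pi_\varepsilon$. On $U=\Pi_\varepsilon\cap\{g>h\}$, each of $g,h$ can then be replaced by the other. Adding the two optimality inequalities cancels the terms in $s$ and leaves
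\[ 2c\,\varepsilon\int_U(g-h)\leq0. \]
Hence $U$ is empty. Letting $\varepsilon\to0$ gives $g\leq g'$, and $g=g'$ by symmetry. For $c<0$ use $-C\varepsilon$ and $U=\Pi_\varepsilon\cap\{g<h\}$.
\end{proof}

A related uniqueness theorem, for integrands which are affine on no open set, was obtained by Lledos \cite{Lle} by means of translations.

\section{Properties of a bundle of weighted paths}\label{sec:bundle}

\subsection{Two free energies}
Let $F_1(\lambda)$ be the value of $r$ for which the $3\times3$ matrix
\[ w(\{e\},\{e'\})\exp\big(\lambda\Delta z(e')-r\Delta t(e')\big), \]
indexed by the steps, has Perron root $1$. The function $F_1$ is analytic and convex, and $F_1(\lambda)-|\lambda|$ is positive and tends to $0$ at infinity. Therefore
\[ f_1(v)=\inf_\lambda\,(F_1(\lambda)-\lambda v) \]
is continuous and strictly concave on $[-1,1]$, with $f_1(\pm1)=0$. We use the standard large deviation estimate for a finite Markov chain (see \cite{DZ}, and \cite{DGR} for lattice paths). For a $1$-Lipschitz $\phi$ on an interval, the single paths over that interval satisfy, at $q=1$,
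\begin{equation}\label{eq:single}
\frac1n\log\sum_{\|\bar p-\phi\|<\delta}W(p)\longrightarrow\int f_1(\phi')\,dt\qquad\text{as $n\to\infty$ and then $\delta\to0$.}
\end{equation}

Paths of slope $dz/dt=v$ and density $\rho\leq1/2$ in the $z$ direction have the free energy
\[ f^{(\rho)}(v)=\frac{s\big(\rho(1+v),\rho(1-v)\big)}{2\rho} \]
per path and per unit of $t$. As $s$ is concave and $s(0)=0$, this increases as $\rho\downarrow0$ to a concave function $f(v)$, with $f(\pm1)=0$.

\begin{lemma}\label{lem:sub}
Suppose that, for some real $\lambda,r$ and some $y_e>0$,
\[ \sum_Ow(I,O)\prod_{e\in O}y_e\,e^{\lambda\Delta z(e)-r\Delta t(e)}\leq\prod_{e\in I}y_e\qquad\text{for all $I$.} \]
Then $f(v)\leq r-\lambda v$ for all $v$.
\end{lemma}

\begin{proof}
Divided by the right-hand side, the summands are sub-stochastic weights. Their total over the patterns of an $L\times L$ block with given incoming edges is thus at most $1$. The factors $y_e$ cancel except at the boundary. In a pattern counted in $Z_L(u,\delta)$, the sums of $\Delta t$ and of $\Delta z$ over the occupied edges are $(u_1+u_2)L^2$ and $(u_1-u_2)L^2$, up to $O(\delta L^2)$. Hence $s(u)\leq r(u_1+u_2)-\lambda(u_1-u_2)$.
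\end{proof}

Taking for $y$ the Perron vector, we get $f\leq f_1$ whenever each $w(I,O)$ is at most the product of the single-path weights of the paths through the vertex. Any $w$ is dominated by such a product weight $\tilde w$: keep the neutral vertices, and give a large weight to the other single-path vertices. Thus $f\leq\tilde f_1$, and $f$ is finite.

\begin{lemma}\label{lem:tube}
Fix $j\geq1$, $v\in[-1,1]$ and $\eta>0$. If $\theta$ is small and $T$ is large, the families of $j$ ordered edge-disjoint paths over a $t$-interval of length $T$ which stay within $\theta T$ of a given line of slope $v$ have total vertex weight at most $e^{T(jf(v)+\eta)}$.
\end{lemma}

\begin{proof}
For $v=\pm1$, dominate by $j$ independent paths with weights $\tilde w$ and use \eqref{eq:single}. Let $|v|<1$. We use the coordinates $(t,z)$ and let constants depend on $j$ and $v$. We may assume that the interval is $[0,T]$ and that the line passes within $1$ of the origin. Let $p^\pm$ be the highest and lowest paths from $(0,0)$ to a vertex $(T,\zeta)$ with $\zeta=vT+O(1)$. Replacing $p_i$ by $\med(p_i,p^--2i,p^+-2i)$ changes only $O(\theta T)$ steps near the two ends. The weight to be bounded is thus at most $e^{O(\theta T)}Y$, where $Y$ is the total weight of the families from $(0,-2i)_{i\leq j}$ to $(T,\zeta-2i)_{i\leq j}$.

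Now place independent copies of these families at all translates by integer combinations of $(T,\zeta)$ and $(0,6T)$. This gives paths of slope $\zeta/T$ and density $\rho=j/(6T)$, whose height is at bounded distance from an affine function. Hence $f(\zeta/T)\geq f^{(\rho)}(\zeta/T)\geq(\log Y-C)/(jT)$. We conclude by the continuity of $f$ on $(-1,1)$.
\end{proof}

\begin{prop}\label{prop:f}
The function $f$ is concave and continuous on $[-1,1]$, and $f\geq f_1$. In the family \eqref{eq:omega} there is an $\omega_c\in(0,\infty)$ such that $f=f_1$ for $\omega<\omega_c$ and $f\neq f_1$ for $\omega>\omega_c$.
\end{prop}

\begin{proof}
Lemma \ref{lem:tube} with $j=1$ gives $f_1\leq f$. Together with $f\leq\tilde f_1$, this gives the continuity at $\pm1$. The function $f$ is non-decreasing in $\omega$, while $f_1$ does not depend on $\omega$. For small $\omega$ the product bound above yields $f\leq f_1$. Occupying all vertical and horizontal edges gives $2f(0)\geq s(1,1)\geq\log\omega-C$, so $f\neq f_1$ for large $\omega$.
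\end{proof}

\subsection{Scaling limit}
The \emph{action} of a curve $\phi\in\cC$, and the best action above an obstacle $\psi$, are
\[ S(\phi)=\int\big(f(\phi')+c\,(\phi-|t|)_+\big)\,dt,\qquad S^*(\psi)=\max\{S(\phi):\ \phi\in\cC,\ \phi\geq\psi\wedge K\}. \]
An index $1$ indicates that $f$ is replaced by $f_1$. By concavity $S$ is upper semicontinuous, also when $a$ and $b$ vary. It satisfies
\begin{equation}\label{eq:modular}
S(\phi\vee\psi)+S(\phi\wedge\psi)=S(\phi)+S(\psi).
\end{equation}
Let $K'\leq K$ be a corner curve within $\delta$ of $K$. Since $K'-\phi$ is monotone on each side of the corner, the derivatives of $\phi$ and of $(\phi+\delta')\wedge K'$ differ by $O(\delta)$ in $L^1$ for $0\leq\delta'\leq\delta$. Hence
\begin{equation}\label{eq:cont}
|S((\phi+\delta')\wedge K')-S(\phi)|\leq\vartheta(\delta),
\end{equation}
and $S^*$ is uniformly continuous.

\begin{lemma}\label{lem:upper}
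Fix $k$. For each $n$ take a set of families $(p_1,\dots,p_k)$, and suppose that all rescaled limit points lie in a closed set $\mathcal K\subset\cC^k$. Then the total weight $\sum W(p_1,\dots,p_k)$ of the set is at most $\exp\big(n\max_{\mathcal K}\sum_iS(\phi_i)+o(n)\big)$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat a small neighborhood of one family $\phi_1\geq\dots\geq\phi_k$, up to an arbitrarily small error in the exponent. At almost every $t$, all $\phi_i$ are differentiable and all $f(\phi_i')$ have a Lebesgue point. Curves meeting at such a $t$ have the same slope, because they are ordered. On a short interval around $t$, the curves thus form groups at a positive distance from each other, each lying in a tube as in Lemma \ref{lem:tube}, and the weight factorizes over the groups. By Vitali's theorem, finitely many disjoint such intervals cover all but a length $\eta$ of $[-a,b]$. The remaining steps contribute at most $e^{Ck\eta n}$.
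\end{proof}

\begin{lemma}\label{lem:clip}
Fix $k$, and take a set of configurations of total weight $X$ for which the ends $a_i,b_i$, $i\leq k$, have been increased by at most $\delta n$. Replacing $p_i$ by $p_i\wedge K_i$ maps it to a set of configurations with the original ends, of total weight at least $Xe^{-kn\vartheta(\delta)-o(n)}$.
\end{lemma}

\begin{proof}
The image of $H$ is $H\wedge H_{\max}$, which is a configuration. All changes take place in the regions $x\geq a_k$ and $y\geq b_k$, which only the $k$ outer paths visit. Each of these paths, old or new, makes at most $\delta n+o(n)$ non-vertical steps in the first region, and at most as many non-horizontal steps in the second. So all but $O(k\delta n)$ vertices there are neutral, and the weight changes by a factor $e^{O(k\delta n)}$. The discarded pieces can be chosen in at most $e^{Ckn\delta\log(1/\delta)}$ ways.
\end{proof}

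\subsection{Equation for geodesics}
Let $F(\lambda)=\max_v(f(v)+\lambda v)$. Given a \emph{momentum} $\lambda\in\mathbb R$, define the \emph{deficit} of a curve on an interval $J$ by
\[ D_\lambda(\phi;J)=\int_J\big(F(\lambda-ct)-f(\phi')-(\lambda-ct)\,\phi'\big)\,dt\ \geq0. \]
Integration by parts shows that, for curves in the first quadrant, \emph{the sum of the action and the deficit on $J$ depends only on $\lambda$ and on the two endpoints}. We now make the hypothesis
\begin{equation}\label{eq:H}
\qq\neq1,\quad\text{or $f$ is strictly concave.}\tag{H}
\end{equation}
It always holds when $f$ is replaced by $f_1$. Under \eqref{eq:H}, $F$ is differentiable at $\lambda-ct$ for almost every $t$. The deficit then vanishes exactly on the \emph{geodesics}
\[ \phi'(t)=F'(\lambda-ct). \]
Their slopes lie in $(-1,1)$ because $F(\lambda)\geq F_1(\lambda)>|\lambda|$, and tend to $\pm1$ as $\lambda\to\pm\infty$. So any two points with $|\Delta z|<\Delta t$ are joined by a geodesic, which is the unique curve of maximal action between them. For $\qq=1$ the geodesics are straight lines.

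\begin{lemma}\label{lem:unique}
Under \eqref{eq:H}, the maximum defining $S^*(\psi)$ is attained at a unique curve.
\end{lemma}

\begin{proof}
Let $\phi,\tilde\phi$ be maximizers, and suppose that $J$ is a component of $\{\phi>\tilde\phi+\theta\}$ for some $\theta>0$. On $J$, replace $\phi$ by $\tilde\phi+\theta$ and $\tilde\phi$ by $\phi-\theta$. The sum of the actions is unchanged, so the new curves are maximizers too. On $J$, both $\phi$ and $\tilde\phi+\theta$ stay at a distance at least $\theta$ from the obstacle. By concavity, both have maximal action among all curves joining their common endpoints. They thus coincide, a contradiction.
\end{proof}

Call $\Gamma\in\cC$ \emph{stable} if $S(\Gamma)=S^*(\Gamma)$. For any $\Gamma\in\cC$, the \emph{tangent} $\cT_\lambda(\Gamma)$ is the lowest geodesic of momentum $\lambda$ lying above $\Gamma$ on $[-a,b]$. For $\xi\in[0,a]$, let $\phi_\xi$ be the lowest curve of $\cC$ through the point $(\xi,b)$. Set
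\begin{equation}\label{eq:R}
R(\xi)=S(\Gamma)-S^*(\Gamma\vee\phi_\xi),\qquad\chi_\lambda(\xi)=\int_{b-\xi}^b\big(F(\lambda-ct)+\lambda-ct\big)\,dt .
\end{equation}
The function $R$ is continuous and non-decreasing, and $\chi_\lambda(\xi)$ is the deficit of the horizontal segment from $(\xi,b)$ to $(0,b)$.

\begin{thm}\label{thm:envelope}
Assume \eqref{eq:H} and let $\Gamma$ be stable.
\begin{itemize}
\item[(a)] On $[-a,b]$, the curve $\Gamma$ is the envelope $\inf_\lambda\cT_\lambda(\Gamma)$.
\item[(b)] The function $\chi_\lambda-R$ has a unique maximizer $\xi_\lambda$ on $[0,a]$, and $\cT_\lambda(\Gamma)$ is the geodesic of momentum $\lambda$ through $(\xi_\lambda,b)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) A geodesic which lies below $\Gamma$ at two times lies below it in between, since otherwise we could raise $\Gamma$ and increase its action. Hence the set $J_\lambda$ on which $\cT_\lambda=\Gamma$ is a closed interval. Fix $t_0\in[-a,b]$. The conditions ``$J_\lambda$ lies strictly to the right of $t_0$'' and ``strictly to the left of $t_0$'' are open in $\lambda$ and incompatible. So either $t_0\in J_\lambda$ for some $\lambda$, or one of them holds for all $\lambda$. If the first always holds, then $\cT_\lambda(t_0)-\Gamma(t_0)\leq\int_{t_0}^b(1-\cT_\lambda')\,dt\to0$ as $\lambda\to+\infty$. The other case is symmetric.

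(b) Let $\cT=\cT_\lambda$ touch $\Gamma$ at time $t_*$. The coordinate $y$ increases strictly along $\cT$, and $\cT(b)\geq b$. So $\cT$ crosses the line $y=b$ exactly once, at a time in $[t_*,b]$ and at a point $(\xi_*,b)$ with $\xi_*\in[0,a]$. Up to an additive constant, $R(\xi)-\chi_\lambda(\xi)$ is the least value of $D_\lambda(\phi;[-a,b-\xi])$ over the curves $\phi\geq\Gamma$ through $(\xi,b)$. For $\xi=\xi_*$, the curve which follows $\Gamma$ up to $t_*$ and then $\cT$ has deficit $D_*=D_\lambda(\Gamma;[-a,t_*])$.

Any competitor $\phi$ starts weakly below $\cT$, and is weakly above $\cT$ at time $t_*\wedge(b-\xi)$. It therefore meets $\cT$ at some $t_1\leq t_*\wedge(b-\xi)$. The curve which follows $\phi$ up to $t_1$, then $\cT$ up to $t_*$, and then $\Gamma$, lies above $\Gamma$. Stability thus gives $D_\lambda(\phi;[-a,t_1])\geq D_*$. So $\phi$ has deficit at least $D_*$. Equality requires that it follow $\cT$ from $t_1$ to $b-\xi$, which forces $\xi=\xi_*$.
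\end{proof}

\section{Tangent Method and Arctic curve I: many probes}\label{sec:many}

\subsection{The Arctic curve}
For $g\in\cG$, let $\phi^\sigma$ be the curve bounding $\{g>\sigma\}$. As $\sigma\downarrow0$ it increases uniformly to $\Gamma_g:=\phi^0\in\cC$. The homogeneous function $\hat f(u)=(u_1+u_2)f\big(\frac{u_1-u_2}{u_1+u_2}\big)$ satisfies $\hat f\geq s$ by concavity, and the coarea formula reads
\begin{equation}\label{eq:coarea}
\cE(g)=\int S(\phi^\sigma)\,d\sigma-\int(\hat f-s)(-\nabla g)\,dx\,dy .
\end{equation}
The same formula holds for the truncations used below. Given $\phi\in\cC$ and small $\delta,\rho>0$, the admissible function
\begin{equation}\label{eq:layer}
h=\rho\,\min\big(\delta,(\phi(t)+3\delta-z)_+\big)
\end{equation}
describes a dilute layer of paths between $\phi+2\delta$ and $\phi+3\delta$.

\begin{prop}\label{prop:Gamma}
For all $g,g'\in\cM$ we have $S(\Gamma_g)=S^*(\Gamma_{g'})$. Under \eqref{eq:H}, the curve $\Gamma=\Gamma_g$ does not depend on $g\in\cM$, and it is stable.
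\end{prop}

\begin{proof}
Take $\phi\geq\Gamma_{g'}$ in $\cC$, let $h$ be as in \eqref{eq:layer}, and put $\varepsilon=\rho\delta$ and $g_0=(g-\varepsilon)_+\wedge g'$. Since $(g-\varepsilon)_+\vee g'\in\cG$, the optimality of $g'$ gives $\cE(g_0)\geq\cE((g-\varepsilon)_+)$. As $g_0$ vanishes above $\phi$, the function $g_1=(g_0+h)\wedge g_\partial$ belongs to $\cG$. It satisfies $(g_1-\varepsilon)_+=g_0$ and $g_1\wedge\varepsilon=h\wedge g_\partial$. Now $\cE(g)=\cE(g\wedge\varepsilon)+\cE((g-\varepsilon)_+)$, and likewise for $g_1$. So $\cE(g)\geq\cE(g_1)$ implies
\[ \cE(g\wedge\varepsilon)\geq\cE(h\wedge g_\partial). \]
Divide by $\varepsilon$ and let $\rho\to0$. By \eqref{eq:coarea} and upper semicontinuity, the upper limit of the left-hand side is at most $S(\Gamma_g)$. On the right-hand side, the last term of \eqref{eq:coarea} is at most $\varepsilon\int(f-f^{(\rho)})(\phi')\,dt=o(\varepsilon)$, because $\hat f=s=0$ at $-\nabla g_\partial$. By \eqref{eq:cont}, the lower limit of this side is at least $S(\phi)-\vartheta(\delta)$.

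Hence $S(\Gamma_g)\geq S^*(\Gamma_{g'})\geq S(\Gamma_{g'})$, and equality holds by symmetry. In particular, $\Gamma_g$ and $\Gamma_{g'}$ both maximize $S$ above $\Gamma_{g\wedge g'}$. Under \eqref{eq:H} they coincide by Lemma \ref{lem:unique}.
\end{proof}

We call $\Gamma$ the \emph{arctic curve}, and assume \eqref{eq:H} until Remark \ref{rem:qone}. By Theorem \ref{thm:shape} and the compactness of $\cM$, for every $\delta>0$ and every sufficiently small $\theta>0$ we have, for large $n$,
\begin{equation}\label{eq:macro}
\mathbb P\big(\|\bar p_{\lceil\theta n\rceil}-\Gamma\|\geq\delta\big)\leq e^{-n^2/C}.
\end{equation}

\subsection{Inserting the probes}
The estimate \eqref{eq:macro} does not prevent the first $o(n)$ paths from going far above $\Gamma$. The next proposition overcomes this. Its exchange of level lines between two height functions is in the spirit of cluster swapping \cite{She}.

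\begin{prop}\label{prop:insert}
Let $\phi\in\cC$, $\phi\geq\Gamma$, and let $\eta>0$. There are $\delta>0$ and $k_0$ such that, for $k\geq k_0$ and large $n$, the configurations with $\bar p_i\geq(\phi+\delta)\wedge\bar K_i$ for all $i\leq k$ have total weight at least $\cZ^{(k)}e^{kn(S(\phi)-\eta)}$.
\end{prop}

\begin{proof}
The parameters are chosen in the order $\delta,\rho,L,k,\theta,n$. The constants $C_L$ may depend on $\delta,\rho,L$, but not on $k,\theta,n$. It suffices to obtain the bound with a fixed multiple of $\eta$.

\emph{Step 1: a reservoir of paths.} Apply Lemma \ref{lem:blocks} to the rounding of the layer \eqref{eq:layer}, on $\Omega=\{-a<t<b,\ 2\delta<z-\phi(t)<3\delta\}$. Regard all the other vertices as blocks of side $1$. For small $\rho$ we get a height function $G$ made of $m=\lfloor\rho\delta n\rfloor$ paths, equal to $m$ below the layer and to $0$ above it, with
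\begin{equation}\label{eq:G}
\sum_B\log Y_B(G)\geq mn\Big(\int f(\phi')\,dt-\eta\Big).
\end{equation}
Call a face \emph{exposed} if it is not inside a block. The exposed faces form a connected set. We group height functions into classes according to their values on the exposed faces. The class of a configuration $H$ has total weight $e^{O(Ln)}\widehat W(H)$, where
\[ \widehat W(H)=q^{\sum_i\mathcal A(p_i)}\prod_BY_B(H). \]

\emph{Step 2: insertion.} Put $r=\lceil\theta n\rceil$. In the model with $k$ paths deleted, consider the configurations whose $r$-th path lies below $\phi+\delta$ after rescaling. Pick one of them, $H$, in each class that contains one. By \eqref{eq:macro}, $\sum_H\widehat W(H)\geq e^{-C_Ln}\cZ^{(k)}$. For $1\leq j\leq m':=m-r-k-1$, define
\[ \Delta=G-(H\wedge r),\qquad H_j=H+\min\big(k,(\Delta-j)_+\big). \]
The function $G+(H-r)_+$ is a height function, because its two terms vary in disjoint regions. Hence so is $H_j=\med\big(H,H+k,G+(H-r)_+-j\big)$. Below the layer $H_j=H+k$, and above it $H_j=H$. Thus every element of the class of $H_j$ consists of $N$ paths, of which the outer $k$ lie above $\phi+\delta$. The inner paths have the required ends. The ends of the outer paths depend only on $j$ and exceed the required ones by at most $2\delta n$.

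\emph{Step 3: the average weight.} We claim that
\begin{equation}\label{eq:avg}
\sum_{j=1}^{m'}\sum_B\log\frac{Y_B(H_j)}{Y_B(H)}\geq k\sum_B\log Y_B(G)-C_Lmn-C_Lk\theta n^2 .
\end{equation}
Only blocks in the first quadrant matter. On the faces touching a block $B$, any height function varies by at most $CL$, and $|\log Y_B|\leq CL^2$. The term $(j,B)$ vanishes if $H_j-H$ is constant on these faces. So each block contributes for at most $k+CL$ values of $j$.

Call $B$ bad if $H\wedge r$ is not constant on these faces, or if $G$ is not constant on them and takes there a value outside $[r+k+1,m']$. Every bad block is visited by one of $O(r+k)$ paths. The bad blocks therefore contribute at most $C_Lk\theta n^2$, in absolute value, to both sums in \eqref{eq:avg}.

Let $B$ be any other block. If $G$ is constant around $B$, it contributes to neither sum. Otherwise $B$ is one of at most $Cmn$ blocks of the layer, and $H$ is constant around it, so that $Y_B(H)=1$. Around $B$ we have $H_j=G-j$ for $k+O(L)$ values of $j\in[1,m']$, and $H_j$ is constant for all but $O(L)$ of the other values. The block thus contributes $k\log Y_B(G)+O(L^3)$. This proves \eqref{eq:avg}. Finally, the ratio of the area weights of $H_j$ and $H$ is $\exp\big(kn(c\int(\phi-|t|)_+\,dt+O(\delta))\big)$.

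\emph{Step 4: the loss of information.} Let $\Sigma_j$ be the set of exposed faces of the first quadrant on which $j\leq\Delta\leq j+k$. It lies in the layer. Let $e_j$ be the number of edges of $H$ bordering a face of $\Sigma_j$. These edges belong to the first $r$ paths of $H$, and each face lies in at most $k+1$ sets $\Sigma_j$. Therefore
\[ \sum_j|\Sigma_j|\leq Ckn^2,\qquad\sum_je_j\leq Ck\theta n^2 . \]
Suppose that $j$ and the class of $H_j$ are known. Below $\phi+\delta$ we have $H=H_j-k$. Above this curve, $\Sigma_j$ is the set where $H_j=G-j$; moreover $H=H_j$ where $H_j>G-j$, and $H=H_j-k$ where $H_j<G-j$. So $\Sigma_j$ is known, and the class of $H$ is determined by its $e_j$ edges among at most $3|\Sigma_j|$ candidates. Put $\pi_j(H)=e_j\log(1/\theta)+3\theta|\Sigma_j|$. Summing over the $H$ which lead to one given class, we get
\[ \sum e^{-\pi_j(H)}\leq(1+\theta)^{3|\Sigma_j|}e^{-3\theta|\Sigma_j|}\leq1 . \]
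On the other hand, $\sum_j\pi_j(H)\leq Ckn^2\theta\log(1/\theta)$ for each $H$.

\emph{Step 5: conclusion.} By Step 4, for fixed $j$ the union of the classes of the $H_j$ has a weight
\[ X_j\geq e^{-C_Ln}\sum_H\widehat W(H_j)\,e^{-\pi_j(H)}. \]
Average over $j$, and apply Jensen's inequality for each $H$. By \eqref{eq:G} and \eqref{eq:avg}, some $j$ satisfies
\[ \frac1{kn}\log\frac{X_j}{\cZ^{(k)}}\geq S(\phi)-\eta-C\delta-\frac{C_L}k-C_L\theta\log\frac1\theta . \]
Lemma \ref{lem:clip} restores the ends at a further cost $\vartheta(\delta)+o(1)$. With the announced order of choices, each error is at most $\eta$.
\end{proof}

\subsection{One-point functions and the family of tangent curves}
For $0\leq\ell\leq a_k$, let
\[ \cH_k(\ell)=\mathbb P\big(p_i\text{ visits }(\ell,b_i)\text{ for all }i\leq k\big). \]
Up to an explicit factor, $\cH_1$ is the boundary one-point function of \cite{CS,DFG}. For general $k$ it is an emptiness formation probability in the sense of \cite{CP}: the $k$ outer paths are frozen for $x\leq\ell$.

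\begin{thm}\label{thm:many}
Take arbitrary positive weights and arbitrary $\alpha,\beta$, and assume \eqref{eq:H}.
\begin{itemize}
\item[(a)] For each $\delta>0$ there are $k_0$ and $C$ such that, for $k\geq k_0$ and large $n$,
\[ \mathbb P(\|\bar p_k-\Gamma\|\geq\delta)\leq e^{-kn/C}. \]
\item[(b)] For $\xi\in[0,a]$, $\ell=\lfloor\xi n\rfloor\wedge a_k$ and $R$ as in \eqref{eq:R},
\[ \lim_{k\to\infty}\limsup_{n\to\infty}\Big|\frac1{kn}\log\cH_k(\ell)+R(\xi)\Big|=0 . \]
\item[(c)] For each $\lambda$, let $\xi_\lambda$ maximize $\chi_\lambda-R$. The geodesic of momentum $\lambda$ through $(\xi_\lambda,b)$ is tangent to $\Gamma$, and $\Gamma$ is the envelope of these geodesics.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:macro} there are $\delta_n\to0$ such that $\bar p_k\geq\Gamma-\delta_n$ outside an event of probability at most $e^{-n^{3/2}}$, which we discard. Consider an event on which all limit points of $\bar p_1,\dots,\bar p_k$ have action at most $S_0$. By \eqref{eq:split} with $\kappa_k\leq Cn$ and by Lemma \ref{lem:upper}, its weight is at most
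\begin{equation}\label{eq:ub}
\cZ^{(k)}\exp(knS_0+Cn).
\end{equation}
As $\Gamma$ is stable, we may always take $S_0=S(\Gamma)$. Together with Proposition \ref{prop:insert} for $\phi=\Gamma$, this gives
\begin{equation}\label{eq:ratio}
\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\frac1{kn}\log\frac{\cZ}{\cZ^{(k)}}-S(\Gamma)\Big|=0 .
\end{equation}

If $\bar p_k$ reaches $\Gamma+\delta$ somewhere, so do $\bar p_1,\dots,\bar p_{k-1}$. By Lemma \ref{lem:unique} and compactness, \eqref{eq:ub} then applies with some $S_0<S(\Gamma)$ independent of $k$. This proves (a).

For the event in (b) we may take $S_0=S^*(\Gamma\vee\phi_\xi)$. Conversely, let $\phi$ attain this maximum. For large $n$ the curve $\phi+\delta$ passes above the rescaled points $(\ell,b_i)$, which lie on the corner paths. Hence the configurations of Proposition \ref{prop:insert} belong to the event. With \eqref{eq:ratio} this proves (b). Part (c) is Theorem \ref{thm:envelope}.
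\end{proof}

\begin{remark}\label{rem:qone}
Tangency survives when \eqref{eq:H} fails, even if the limit shape is not unique. Let $\Gamma^-$ and $\Gamma^+$ be the curves of the least and greatest elements of $\cM$. By Proposition \ref{prop:Gamma}, $S(\Gamma^+)=S^*(\Gamma^-)$, so \eqref{eq:modular} gives $S^*(\Gamma^-\vee\phi_\xi)=S^*(\Gamma^+\vee\phi_\xi)$. Using $\Gamma^-$ in \eqref{eq:ub} and $\Gamma^+$ in Proposition \ref{prop:insert}, we obtain (b) with $\Gamma$ replaced by any $\Gamma_g$, $g\in\cM$. The proof of Theorem \ref{thm:envelope}(b) applies whenever $F$ is differentiable at $\lambda$. For all but countably many $\lambda$, the resulting line is therefore tangent to every $\Gamma_g$.
\end{remark}

\section{Tangent Method and Arctic curve II: a single probe}\label{sec:one}

\subsection{Most likely exit point}
Write $\chi_{1,\lambda}$ and $\cT_{1,\lambda}$ for the objects of Section \ref{sec:bundle} built from $f_1$.

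\begin{defn}\label{def:TM}
Let $\ell=n\xi_{n,\lambda}$ maximize $\chi_{1,\lambda}(\ell/n)+n^{-1}\log\cH_1(\ell)$ over $0\leq\ell\leq a_1$. We say that the Tangent Method \emph{yields the tangents of} $\phi\in\cC$ if, for every $\lambda$, the single-path geodesic of momentum $\lambda$ through $(\xi_{n,\lambda},b)$ converges to $\cT_{1,\lambda}(\phi)$.
\end{defn}

These are the escape trajectories of \cite{CS,DFG}, labelled by their momentum. Indeed, send the probe to a target beyond the line $y=b$. Up to a constant, the exponential rate for exiting at $\xi=\ell/n$ is $n^{-1}\log\cH_1(\ell)+\chi_{1,\lambda}(\xi)$, minus the deficit of the escape trajectory. So $\xi_{n,\lambda}$ is a most likely exit point for every target on the geodesic of Definition \ref{def:TM}.

\subsection{Below the threshold}

\begin{thm}\label{thm:valid}
Take the weights $w_\omega$ with $\omega<\omega_c$, any $\qq$ and any $\alpha,\beta$. Then $\bar p_1\to\Gamma$ in probability, $n^{-1}\log\cH_1(\ell)\to-R(\xi)$ whenever $\ell/n\to\xi$, and the Tangent Method yields the tangents of $\Gamma$. Their envelope is $\Gamma$.
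\end{thm}

\begin{proof}
Here $f=f_1$, so \eqref{eq:H} holds. Fix $j$ and the paths $p_{j+1},\dots,p_N$, and put $\psi=\bar p_{j+1}$. Consider the families $(p_1,\dots,p_j)$ above $p_{j+1}$, and those among them for which $p_1$ visits $(\ell,b_1)$. By Lemma \ref{lem:upper}, the sums of $W(p_1,\dots,p_j)$ over these two sets are at most
\begin{equation}\label{eq:two}
e^{jnS^*(\psi)+o(n)}\qquad\text{and}\qquad e^{(j-1)nS^*(\psi)+nS^*(\psi\vee\phi_\xi)+o(n)} .
\end{equation}
The same exponents are reached by families with $\kappa_1=\dots=\kappa_j=0$. To see this, take the corresponding maximizers $\phi_1\geq\phi_2=\dots=\phi_j$, which are ordered by \eqref{eq:modular}. Let the paths run independently in disjoint tubes around the curves $\phi_i+(j+1-i)\delta$. Then use \eqref{eq:single} and Lemma \ref{lem:clip}, and let $\delta\to0$. No contact is created by the clipping, as $K_i\geq K_{i+1}+2$. All these estimates are uniform in $\psi$, by compactness and the continuity of $S^*$. In particular,
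\[ X_j:=\sum W(p_{j+1},\dots,p_N)\,e^{jnS^*(\bar p_{j+1})}\leq\cZ\,e^{o(n)} . \]

Choose $\omega'\in(\omega,\omega_c)$. The first bound in \eqref{eq:two} remains true if the outer paths are weighted with $\omega'$, because $f$ is unchanged. Applying it with $j=2k$, together with \eqref{eq:split}, we get
\[ \mathbb P(\kappa_1+\dots+\kappa_{2k-1}\geq\eta kn)\leq(\omega/\omega')^{\eta kn}e^{Cn}. \]
Fix $\eta>0$ and $M>\max R$, and take $k$ large. By this bound and Theorem \ref{thm:many}(a), outside an event of probability at most $e^{-Mn}$ there is a $j\in[k,2k)$ with $\kappa_j\leq\eta n$ and $\|\bar p_{j+1}-\Gamma\|\leq\eta$.

Let $X$ be the sum over $j\in[k,2k)$ of the terms of $X_j$ with $\|\bar p_{j+1}-\Gamma\|\leq\eta$. From \eqref{eq:split} and the two-sided estimates \eqref{eq:two} we obtain, for large $n$,
\[ Xe^{-n\vartheta(\eta)}\leq\cZ\leq Xe^{n\vartheta(\eta)}, \]
\[ Xe^{-n(R(\xi)+\vartheta(\eta))}\leq\cZ\,\cH_1(\ell)\leq Xe^{-n(R(\xi)-\vartheta(\eta))}+e^{-Mn}\cZ . \]
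Letting $\eta\to0$ gives the limit of $n^{-1}\log\cH_1$. The same upper bound applies to the event that $\bar p_1$ reaches $\Gamma+\delta$, with $R(\xi)$ replaced by a constant which is positive by Lemma \ref{lem:unique}. With \eqref{eq:macro} this gives $\bar p_1\to\Gamma$. Finally $\xi_{n,\lambda}\to\xi_\lambda$, and Theorem \ref{thm:envelope} gives the last assertions.
\end{proof}

\subsection{Above the threshold}
The obstruction is a sum rule. The factorization conjectured in \cite{DR} was proposed as a strengthening of the assumptions behind the Tangent Method. We show that one half of it is forced by the conclusion of the method.

\begin{prop}\label{prop:sum}
For arbitrary positive weights, if the Tangent Method yields the tangents of some $\phi\in\cC$, then
\[ \limsup_{n\to\infty}\frac1n\log\frac{\cZ}{\cZ^{(1)}}\leq S_1^*(\phi). \]
\end{prop}

\begin{proof}
Let $\hat\phi$ maximize $S_1$ above $\phi$. A single-path geodesic above $\phi$ also lies above $\hat\phi$, since otherwise their minimum would improve on $\hat\phi$. So the two curves have the same tangents, and we may assume $\phi=\hat\phi$. Let $R_1$ and $\xi_\lambda$ be given by \eqref{eq:R} and Theorem \ref{thm:envelope} for $f_1$ and $\phi$. The hypothesis says that $\xi_{n,\lambda}\to\xi_\lambda$. Consider
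\[ \Phi_n(\lambda)=\max_\ell\Big(\chi_{1,\lambda}(\ell/n)+\frac1n\log\cH_1(\ell)\Big),\qquad\Phi(\lambda)=\max_\xi\big(\chi_{1,\lambda}(\xi)-R_1(\xi)\big). \]
These functions are locally Lipschitz, uniformly in $n$. Almost everywhere, their derivatives are $\partial_\lambda\chi_{1,\lambda}$ evaluated at $\xi_{n,\lambda}$ and at $\xi_\lambda$. By dominated convergence, the increments of $\Phi_n$ tend to those of $\Phi$. Since $\cH_1(0)=1$ and $R_1(0)=0$, both functions lie between $0$ and $\chi_{1,\lambda}(a+1)$, which tends to $0$ as $\lambda\to-\infty$. Hence $\Phi_n\to\Phi$, and
\[ -\frac1n\log\cH_1(n\xi_{n,\lambda})\longrightarrow R_1(\xi_\lambda)\leq R_1(a)=S_1(\phi)-S_1(K). \]

A path $p_1$ through $(\ell,b_1)$ is straight, vertically or horizontally, at all but $O(a_1-\ell+1)$ vertices. Only at these can it touch $p_2$. Counting such paths and using \eqref{eq:split}, we find
\[ \cZ\,\cH_1(n\xi_{n,\lambda})\leq\cZ^{(1)}\exp\big(n(S_1(K)+\vartheta(a-\xi_\lambda))+o(n)\big). \]
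As $\lambda\to+\infty$ the slope of $\chi_{1,\lambda}$ tends uniformly to infinity, so $\xi_\lambda\to a$. The last two displays then give the result.
\end{proof}

\begin{thm}\label{thm:fail}
\begin{itemize}
\item[(a)] Assume \eqref{eq:H}, and suppose that $f(\Gamma')>f_1(\Gamma')$ on a set of positive measure. Then, possibly after deleting a fixed number of outer paths (which does not change $\Gamma$), the Tangent Method does not yield the tangents of $\Gamma$.
\item[(b)] Let $A,B$ be positive integers such that
\begin{equation}\label{eq:crit}
AB\ s\Big(\frac1A,\frac1B\Big)>(A+B)\,f_1\Big(\frac{B-A}{A+B}\Big).
\end{equation}
For every $\qq$ there is a $\mu>0$ such that, for the boundary conditions
\[ a_i=A(N-i),\qquad b_i=B(N-i),\qquad N=\lceil\mu n\rceil, \]
the Tangent Method does not yield the tangents of any curve of $\cC$. For $\qq=1$ one may take $\mu=1$.
\item[(c)] For the weights $w_\omega$ with any $\omega>\omega_c$, there are $A,B$ satisfying \eqref{eq:crit}.
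\end{itemize}
\end{thm}

\begin{proof}
(a) Otherwise Proposition \ref{prop:sum} gives $\cZ/\cZ^{(k)}\leq e^{knS_1^*(\Gamma)+o(n)}$ for every $k$. By \eqref{eq:ratio}, some $\phi\geq\Gamma$ then has $S(\phi)\geq S_1(\phi)\geq S(\Gamma)$. Lemma \ref{lem:unique} forces $\phi=\Gamma$, so $S_1(\Gamma)=S(\Gamma)$. This contradicts the hypothesis.

(b) Let $\cZ_N$ be the partition function with $N$ paths. Deleting the outer path gives $\cZ_{N-1}$. Call $\Lambda>\Lambda_1$ the two sides of \eqref{eq:crit}. By Jensen's inequality, $S_1\leq\mu\Lambda_1+C|c|\mu^2$ on $\cC(A\mu,B\mu)$. If the assertion were false for every $\mu$, Proposition \ref{prop:sum} would give
\[ \limsup_{n\to\infty}\frac1n\log\frac{\cZ_{\lceil\mu n\rceil}}{\cZ_{\lceil\mu n\rceil-1}}\leq\mu\Lambda_1+C|c|\mu^2 . \]
By \eqref{eq:split}, the quantities on the left are uniformly bounded for $\mu\in(0,\nu)$. Integrating in $\mu$ and using Fatou's lemma, we get
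\[ \limsup_{n\to\infty}\,n^{-2}\log\cZ_{\lceil\nu n\rceil}\leq\tfrac12\nu^2\Lambda_1+C|c|\nu^3 . \]
On the other hand, Theorem \ref{thm:shape} with the trial function $(\nu-x/A-y/B)_+$ bounds this limit from below by $\frac12\nu^2\Lambda-C|c|\nu^3$. For small $\nu$ this is a contradiction. If $c=0$, then $\cZ_N$ does not depend on $n$, so the bound for $\mu=1$ implies the bound for all $\mu$.

(c) By continuity, $f(v)>f_1(v)$ for some rational $v\in(-1,1)$. Write $v=(B-A)/(A+B)$. The left-hand side of \eqref{eq:crit} is $(A+B)f^{(\rho)}(v)$ with $\rho=(A+B)/(2AB)$. Multiplying $A$ and $B$ by a large integer makes $f^{(\rho)}(v)>f_1(v)$.
\end{proof}

Both sides of \eqref{eq:crit} are continuous in the weights, so the failure takes place on an open set of weights.

\section{Examples}\label{sec:examples}

\subsection{Schr\"oder paths with a kissing weight}
Give the weight $\gamma>0$ to each diagonal step, as in \cite{DFG}, and the weight $\omega$ to each kissing. Thus, for $I\neq\emptyset$, the weight $w_\omega(I,O)$ is $\omega^{|I|-1}\gamma$ if $O$ contains the diagonal edge, and $\omega^{|I|-1}$ otherwise.

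\begin{thm}\label{thm:explicit}
With $\tau=\sqrt{1+\gamma}$, the threshold of this model is
\[ \omega_c=\frac{(1+\tau)^2}{2\tau-1}\quad\text{if }\gamma\leq5+4\sqrt2,\qquad\omega_c=\frac{4\gamma^2}{(1+\gamma)^2}\quad\text{if }\gamma\geq5+4\sqrt2 . \]
In particular $\omega_c=(11+8\sqrt2)/7\approx3.188$ for $\gamma=1$.
\end{thm}

\begin{proof}
For each $\lambda$, the numbers
\[ \pi_{\rm v}=e^{\lambda-F_1(\lambda)},\qquad\pi_{\rm h}=e^{-\lambda-F_1(\lambda)},\qquad\pi_{\rm d}=\gamma\,\pi_{\rm v}\pi_{\rm h} \]
add up to $1$. Put
\[ E(\lambda)=\pi_{\rm v}\pi_{\rm h}+\pi_{\rm v}\pi_{\rm d}+\pi_{\rm h}\pi_{\rm d}=\pi_{\rm d}\,(1+\gamma^{-1}-\pi_{\rm d}). \]
As $\lambda$ varies, $\pi_{\rm d}$ covers $(0,\frac{\tau-1}{\tau+1}]$. Maximizing the quadratic on this interval shows that the stated value is $1/\max_\lambda E(\lambda)$.

Suppose that $\omega E(\lambda)\leq1$ for all $\lambda$. In Lemma \ref{lem:sub} take $y_e=1$ and $r=F_1(\lambda)$. For $|I|=1,2,3$ the left-hand side equals $1$, $\omega E$ and $\omega^2\pi_{\rm v}\pi_{\rm h}\pi_{\rm d}\leq(\omega E)^2$ respectively. Hence $f\leq f_1$.

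Suppose now that $\omega E(\lambda)>1$ for some $\lambda$. An \emph{excursion} is a pair of paths, upper and lower, which leave a vertex by different edges and stop at their next common vertex. Give it the probability $\prod\pi_e$ over all its steps. Two independent walks with step law $\pi$ have the same drift, so by planarity they meet again almost surely. The total probability of the excursions is therefore $E(\lambda)$. We can thus choose a finite set of excursions and an $\varepsilon>0$ such that the numbers $\omega\,e^{-\varepsilon\Delta t}\prod\pi_e$ form a probability law on this set, where $(\Delta t,\Delta z)$ is the displacement of the excursion. The vertex weight of an excursion, including one kissing, is its mass under this law times $e^{(2F_1(\lambda)+\varepsilon)\Delta t-2\lambda\Delta z}$.

Concatenate independent excursions with this law. By the law of large numbers they stay in a narrow tube around a line of some slope $v$. Lemma \ref{lem:tube} with $j=2$ gives
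\[ f(v)\geq F_1(\lambda)-\lambda v+\varepsilon/2>f_1(v).\qedhere \]
\end{proof}

One has $\omega_c\geq3$ for all $\gamma$. In particular, the Tangent Method is valid for the uniform twenty-vertex model, with any area weight and any distribution of defects.

\subsection{The case without defects}
Take the same weights, $\qq=1$ and $a_i=b_i=n-i$, which is the geometry of the Aztec diamond. Occupying all vertical and horizontal edges gives $s(1,1)\geq\log\omega$, while $f_1(0)=F_1(0)=\log(1+\tau)$. By \eqref{eq:crit} with $A=B=1$, the Tangent Method fails for $\omega>(1+\tau)^2$. For $\gamma=1$ this reads $\omega>3+2\sqrt2\approx5.828$, and the packed state then outweighs free paths, as in a ferroelectric phase. Theorem \ref{thm:explicit} shows that, with suitable defects, the failure begins well before this point, as soon as two paths can bind.

\begin{remark}
Removing the diagonal edges gives the six-vertex model. The proofs are unchanged, with $P=[0,1]^2$ and $[g]=\lfloor g\rfloor$. Theorem \ref{thm:explicit} at $\gamma=0$ gives $\omega_c=4$, the known binding point of two osculating walkers \cite{BO}. The anisotropy parameter of these weights is $\sqrt\omega/2$, so in that case the threshold is the ferroelectric transition.
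\end{remark}

\section{Discussion and Conclusion}\label{sec:conclusion}

\subsection{Summary and comparison to known results}
Of the two expectations of \cite{DFG} about the twenty-vertex model, the existence of a limit shape holds for all positive weights once $\qq\neq1$. The applicability of the Tangent Method holds below the binding threshold and is false in general above it. In the situation of Theorem \ref{thm:fail}(a), Eq.~\eqref{eq:ratio} also contradicts the factorization of \cite{DR} with the single-path free energy. It shows that the factorization is restored, for many paths, by the substitution $f_1\to f$.

The works \cite{Agg,LZ,MV} identify explicit curves, and \cite{LZ} also obtains their fluctuations. Our results give no closed formula for $\Gamma$. They say which boundary observable determines it, and by which rule, whether or not the weights are integrable. That attraction can bind the steps of a crystal surface into bundles and alter the edge of a facet is known in the physics literature \cite{SZS,Aku}. The function $f$ is, up to sign, the line tension per step of such bundles.

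\subsection{Possible generalizations}
We have treated only the branch of the arctic curve which bounds the empty region, and we have not excluded that it degenerates to the corner curve $K$. The method with a single probe at $\omega=\omega_c$ is not decided here, nor is the uniqueness of the full limit shape at $\qq=1$. For $\omega$ slightly above $\omega_c$, we do not know whether the method already fails without defects. In view of Theorem \ref{thm:fail}(a), the issue is whether the arctic curve can skip the binding directions by forming a corner.

\end{document}
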